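\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\Tr{\operatorname{Tr}}
\def\P{\mathcal P}
\def\J{\mathcal J}

\begin{document}

\title[Traces of Orlicz-Sobolev spaces]{On the traces of Orlicz-Sobolev and rearrangement-invariant Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traces of Sobolev functions with derivatives in an arbitrary rearrangement-invariant space are characterized through the rearrangement of a difference quotient. The result holds for every order $m$ on subspaces of codimension at least $m$, and for $m=1$ on Ahlfors regular sets of codimension at least one. For every Young function that admits traces, the least Orlicz energy of an extension is shown to be equivalent to an explicit functional of Gagliardo type. Its integrand need not be convex, and the constants do not depend on the Young function.
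\end{abstract}

\maketitle

\section{Introduction and main results}

Spaces of fractional smoothness entered analysis as spaces of boundary values. By a theorem of Gagliardo \cite{Ga}, if $1<q<\infty$, the traces on a hyperplane of the functions with gradient in $L^q(\rn)$ are the functions $f$ such that
\begin{equation}\label{gag}
\int_{\R^{n-1}}\int_{\R^{n-1}}\frac{|f(x)-f(y)|^q}{|x-y|^{n-1+sq}}\,dx\,dy<\infty,\qquad s=1-\frac1q .
\end{equation}
More generally, functions with $m$-th order derivatives in $L^q(\rn)$ have traces of smoothness $s=m-(n-d)/q$ on $d$-dimensional subspaces and Ahlfors regular sets, provided that $s>0$; see \cite{BIN,JW}. This description breaks down at $s=0$. For $q=1$ the trace space on a hyperplane is $L^1$, and no bounded linear extension operator exists \cite{Ga,Pe}.

The behavior of the integral in \eqref{gag} as $s\to0^+$, with $q$ fixed, was found by Maz'ya and Shaposhnikova \cite{MS}: after multiplication by $s$, it tends to a multiple of $\int|f|^q$. Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS1} extended this theorem to the fractional Orlicz-Sobolev spaces built upon a Young function $A$ satisfying the $\Delta_2$-condition, and showed that it can fail for other $A$. Their limit is not expressed through $A$, but through $\overline A(t)=\int_0^tA(\tau)\,d\tau/\tau$. The theory of these spaces for general Young functions is developed in \cite{ACPS2,FBS}.

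Here we consider the problem from which fractional spaces originate: to identify the traces of the Orlicz-Sobolev space associated with an \emph{arbitrary} Young function. In this setting the threshold $s=0$ cannot be avoided. A function such as $t\log(1+t)$ lies on it, and a Young function may oscillate between the threshold growth and any faster one.

Lacroix \cite{La} and Palmieri \cite{Pa} extended \eqref{gag} to Orlicz spaces under doubling restrictions that keep $A$ away from linear growth. Without such restrictions, Ka\l amajska and Krbec \cite{KaK} obtained a trace embedding into a space of Gagliardo type, in general with a loss in the Young function. The optimal integrability of traces is determined in \cite{Ci,CPS}, but integrability does not characterize them. Exact trace spaces are known for some related borderline classes: limiting Besov spaces \cite{BG,Ch}, weighted Sobolev spaces \cite{HWWX,Ty}, and Zygmund-Sobolev spaces on regular trees \cite{Wa}. To our knowledge, no description valid for all Young functions is available, even for first-order spaces on a half-space.

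We give such a description. It follows from a pointwise rearrangement estimate, which solves the trace problem for all rearrangement-invariant spaces at once. Throughout, $S\subset\rn$ is a closed set, $\mu$ is the Hausdorff measure $\mathcal H^d$ restricted to $S$, and one of the following assumptions is in force.
\begin{enumerate}
\item[(I)] $m\ge1$ and $S=\R^d\times\{0\}$, with $1\le d\le n-m$.
\item[(II)] $m=1$, $0<d\le n-1$, and $c_0^{-1}r^d\le\mu(B(x,r))\le c_0r^d$ for all $x\in S$ and $r>0$.
\end{enumerate}
We set
$$k=n-d,\qquad p=\frac km\ge1 ,$$
so that $p$ is the exponent for which $s=0$. The letters $C$ and $c$ denote positive constants that depend only on $n,m,d,c_0$, unless otherwise stated.

The trace $\Tr u$ of a function $u\in W^{m,1}_{\rm loc}(\rn)$ is the limit in $L^1_{\rm loc}(S,\mu)$, when it exists, of the mean values of $u$ over $B(x,\varrho)$ as $\varrho\to0^+$. For a measurable function $f:S\to\R$, define
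$$Qf(x,y)=\frac1{|x-y|^m}\bigg|\sum_{i=0}^m(-1)^i\binom mi f\big(x+i(y-x)\big)\bigg|,\qquad d\nu=\frac{d\mu(x)\,d\mu(y)}{|x-y|^{d-k}} .$$
We write $(Qf)^*$ for the decreasing rearrangement of $Qf$ with respect to $\nu$. All other rearrangements refer to Lebesgue measure, and $\phi^{**}(t)=\frac1t\int_0^t\phi^*$. Finally, for a non-increasing function $g:(0,\infty)\to[0,\infty)$, let
$$Tg(t)=\frac1p\,t^{-\frac1p}\int_0^tg(\tau)\,\tau^{\frac1p-1}\,d\tau\qquad\text{for $t>0$.}$$

\begin{theorem}\label{T:main}
Assume {\rm(I)} or {\rm(II)}.
\begin{enumerate}
\item[(i)] If $u\in W^{m,1}_{\rm loc}(\rn)$ and $T(|\nabla^mu|^*)$ is finite, then $\Tr u$ exists, and
$$(Q\Tr u)^*(t)\le C\,T(|\nabla^mu|^*)(t)\qquad\text{for $t>0$.}$$
\item[(ii)] Let $f:S\to\R$ be measurable, and let $g$ be a non-increasing function such that $(Qf)^*\le Tg<\infty$ on $(0,\infty)$. Then $f=\Tr u$ for some $u\in W^{m,1}_{\rm loc}(\rn)$ satisfying
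$$|\nabla^mu|^{**}(t)\le C\,g^{**}(t)\qquad\text{for $t>0$.}$$
\item[(iii)] If $p=1$ and $(Qf)^*$ is finite, then $f=\Tr u_f$ for some $u_f\in W^{m,1}_{\rm loc}(\rn)$ satisfying $|\nabla^mu_f|^{**}\le C(Qf)^*$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

Let $X$ be a rearrangement-invariant space on $\rn$, with representation space $\overline X$ on $(0,\infty)$. The inequality $\phi^{**}\le g^{**}$ implies that $\|\phi\|_X\le\|g\|_{\overline X}$ \cite[Chapter 2]{BS}. Hence Theorem \ref{T:main} has the following immediate consequence.

\begin{corollary}\label{C:ri}
Assume {\rm(I)} or {\rm(II)}, and let $X\subset L^{p,1}+L^\infty$, which is always the case if $p=1$. Then, for every measurable $f:S\to\R$, the quantities
$$\inf\big\{\|\nabla^mu\|_X:\Tr u=f\big\}\quad\text{and}\quad\inf\big\{\|g\|_{\overline X}:g\text{ non-increasing},\ (Qf)^*\le Tg\big\}$$
are equivalent, with constants independent of $X$. If $p=1$, the single extension $u_f$ attains the first infimum, up to a factor $C$, for all $X$ simultaneously.
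\end{corollary}

If $T$ is bounded on $\overline X$, the second quantity is equivalent to $\|(Qf)^*\|_{\overline X}$, and one recovers \eqref{gag} and its known extensions. For Orlicz spaces it can be computed in all cases.

Let $A(t)=\int_0^ta(\tau)\,d\tau$ be a Young function. Thus $a:(0,\infty)\to[0,\infty]$ is non-decreasing and left-continuous, and is neither identically $0$ nor identically $\infty$. Let $b(\sigma)=|\{t>0:a(t)<\sigma\}|$ be the generalized inverse of $a$, and let $\widetilde A(\sigma)=\int_0^\sigma b$ be the Young conjugate of $A$. If $p>1$, we assume that
\begin{equation}\label{cond}
\int_1^\infty\frac{\widetilde A(\sigma)}{\sigma^{1+p'}}\,d\sigma<\infty,\qquad p'=\frac p{p-1}.
\end{equation}
No assumption is made if $p=1$. Define
\begin{equation}\label{Phi}
\Theta(\sigma)=\int_0^1b(\sigma\tau^{1-p})\,d\tau,\qquad \Phi(t)=\int_{\{\sigma>0:\,\Theta(\sigma)<t\}}b(\sigma)\,d\sigma ,
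\end{equation}
and
$$\gamma=a(0^+)\quad\text{if $p=1$,}\qquad\gamma=\bigg(\int_0^\infty b(\tau^{1-p})\,d\tau\bigg)^{1-p}\quad\text{if $p>1$.}$$
Note that $\gamma\in[0,\infty)$. With $\P$ the space of polynomials of degree less than $m$, and with the convention $0\cdot\infty=0$, set
$$\J(f)=\int_S\int_S\Phi\big(Qf(x,y)\big)\,\frac{d\mu(x)\,d\mu(y)}{|x-y|^{d-k}}+\gamma\inf_{P\in\P}\int_S|f-P|^p\,d\mu .$$

\begin{theorem}\label{T:orlicz}
Assume {\rm(I)} or {\rm(II)}. Let $A$ be a Young function, fulfilling \eqref{cond} if $p>1$. Then every $u\in W^{m,1}_{\rm loc}(\rn)$ with $|\nabla^mu|\in L^A(\rn)$ has a trace on $S$, and
\begin{equation}\label{main}
\J(f/C)\le\inf\bigg\{\int_{\rn}A(|\nabla^mu|)\,dz:\ \Tr u=f\bigg\}\le\J(Cf)
\end{equation}
for every measurable $f:S\to\R$. The constant $C$ does not depend on $A$.
\end{theorem}

If $p=1$, then $\Theta=b$, and
\begin{equation}\label{Phi1}
\Phi(t)=t\,a(t)-A(t),
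\end{equation}
where the right-hand side is read as $\infty$ if $a(t)=\infty$. The problem of boundary traces thus has the following answer.

\begin{corollary}\label{C:dom}
Let $\Omega$ be a bounded Lipschitz domain in $\rn$, $n\ge2$. Let $A$ be any Young function, and let $\Phi$ be given by \eqref{Phi1}. A function $f\in L^1(\partial\Omega)$ is the boundary trace of a function in $W^{1,A}(\Omega)$ if and only if, for some $\lambda>0$,
\begin{equation}\label{dom}
\int_{\partial\Omega}A\Big(\frac{|f|}\lambda\Big)\,d\mathcal H^{n-1}+\int_{\partial\Omega}\int_{\partial\Omega}\Phi\Big(\frac{|f(x)-f(y)|}{\lambda|x-y|}\Big)\frac{d\mathcal H^{n-1}(x)\,d\mathcal H^{n-1}(y)}{|x-y|^{n-2}}<\infty .
\end{equation}
\end{corollary}

A few examples show how $\Phi$ accounts for the threshold $s=0$.

If $A(t)=t^q$ with $q>p$, then $\gamma=0$ and $\Phi(t)=(q-1)^{1-q}(q-p)^qt^q$. For $m=1$ and a hyperplane, $\J$ is the integral in \eqref{gag} times $qs$. This is the Maz'ya-Shaposhnikova normalization, and \eqref{main} holds uniformly as $s\to0^+$. If $A(t)=t$ and $p=1$, then $\Phi=0$ and $\gamma=1$, and one recovers Gagliardo's theorem for $L^1$.

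If $A(t)=t^p(\log t)^\alpha$ for large $t$, with $\alpha>p-1$, then $\Phi(t)$ is comparable to $t^p(\log t)^{\alpha-p}$ for large $t$. When $\alpha=p$, this gives a Gagliardo integral of order exactly zero. For instance, the boundary traces of $W^1L\log L(\Omega)$ are the functions in $L\log L(\partial\Omega)$ such that $|f(x)-f(y)|/|x-y|^{n-1}$ is integrable on $\partial\Omega\times\partial\Omega$.

If $p=1$ and $A(t)=t\log\log t$ for large $t$, then $\Phi(t)=t/\log t$ for large $t$. This function is not equivalent to any Young function.

The assumption on $X$ in Corollary \ref{C:ri} and assumption \eqref{cond} in Theorem \ref{T:orlicz} only exclude the cases where there are no traces to describe.

\begin{theorem}\label{T:no}
Assume {\rm(I)} or {\rm(II)}, with $p>1$. Let $X$ be a rearrangement-invariant space which is not contained in $L^{p,1}+L^\infty$. Then there exists $u\in W^{m,1}(\rn)$, with $|\nabla^mu|\in X$, that tends to $\infty$ at every point of a subset of $S$ of positive measure. This applies to $X=L^A$ whenever \eqref{cond} fails.
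\end{theorem}

The extensions that we construct depend nonlinearly on $f$, as they must in view of \cite{Pe}. We do not treat non-flat sets when $m\ge2$, nor the case $k<m$, where even derivatives in $L^1$ leave positive smoothness on $S$.

Let us also mention that level sets of difference quotients, measured by $\nu$ or its variants, appear in the formulas for the $L^p$ norm of Gu and Yung \cite{GY} and of Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}. Lorentz norms of such quotients are studied in \cite{DSSVY}, for positive smoothness. Lemma \ref{L:K} below is a counterpart of the formulas for the $L^p$ norm at each fixed level.

\section{Proof of Theorem \ref{T:main}}

The proof has two stages. We first identify $(Qf)^*$ with a $K$-functional. We then split $f$ into pieces, each of which has an extension with bounded derivatives and small support. The endpoint spaces $L^{p,1}$ and $L^\infty$ are those used for embeddings in \cite{CPS}.

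Denote by $\|\cdot\|_p$ the norm in $L^p(S,\mu)$. For a continuous function $v$ on $S$, let $[v]=\|\nabla^mv\|_{L^\infty(\R^d)}$ in case (I), and let $[v]$ be the Lipschitz constant of $v$ in case (II). Set
$$K(r,f)=\inf_v\big\{\|f-v\|_p+r[v]\big\}\qquad\text{for $r>0$.}$$
If $K(\cdot,f)$ is finite, then it is concave and non-decreasing, and
\begin{equation}\label{Kprop}
K(0^+,f)=0,\qquad\lim_{r\to\infty}K(r,f)=\inf_{P\in\P}\|f-P\|_p,\qquad\sup_{r>0}\frac{K(r,f)}r=[f].
\end{equation}
The first equality holds since the functions with $[v]<\infty$ are dense in $L^p$. The other two follow from Fatou's lemma and the Arzel\`a-Ascoli theorem, by which a sequence bounded in $L^p_{\rm loc}$, with $[v_j]$ bounded, has a locally uniformly convergent subsequence. The Lorentz space $L^{p,1}(\rn)$ is given the norm $\|\phi\|_{p,1}=\int_0^\infty\phi^*(r^p)\,dr$.

We shall use the following known results.

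\smallskip
(W) \emph{Whitney's extension theorem} \cite{Wh,Gl}. Let $E\subset\R^N$, and let $P_x$, $x\in E$, be polynomials of degree less than $m$ such that $|\partial^\alpha(P_x-P_y)(x)|\le|x-y|^{m-|\alpha|}$ for $x,y\in E$ and $|\alpha|<m$. Then there exists $V\in C^{m-1}(\R^N)$, with $\|\nabla^mV\|_{L^\infty}\le C$, whose Taylor polynomial of degree $m-1$ at each $x\in E$ is $P_x$.

(L) \emph{Lipschitz truncation}, a consequence of (W) and of the pointwise inequalities of \cite{BH}. If $u\in W^{m,1}_{\rm loc}(\rn)$ and $\lambda>0$, then $u$ agrees a.e. in $\{M|\nabla^mu|\le\lambda\}$ with a function $v\in C^{m-1}(\rn)$ such that $\|\nabla^mv\|_{L^\infty}\le C\lambda$. Here $M$ is the Hardy-Littlewood maximal operator.

(E) \emph{The endpoint trace inequality}, see \cite[Section 1.4]{Ma} for $p=1$ and \cite{KoK} for $p>1$. If $\mu(B(z,r))\le Cr^{n-mp}$ for all balls, as is the case here, then $\|w\|_p\le C\|\nabla^mw\|_{p,1}$ for $w\in C_c^\infty(\rn)$.

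(B) \emph{Brudnyi's inequality} \cite{Br}. Set $c_i=(-1)^i\binom mi$ and $\Delta_hf(x)=\sum_{i=0}^mc_if(x+ih)$. If $B$ is a ball in $\R^d$ and $f\in L^1(B)$, then
$$\inf_{P\in\P}\int_B|f-P|\,dx\le C\sup_h\int_{\{x:\ x,\,x+mh\in B\}}|\Delta_hf|\,dx .$$

(D) \emph{The $K$-divisibility theorem} of Brudnyi and Krugljak \cite[Section 3.2]{BK}. Let $(X_0,X_1)$ be a Banach couple and $f\in X_0+X_1$. Assume that the $K$-functional of $f$ is bounded by $\sum_i\varphi_i$, where the $\varphi_i$ are nonnegative concave functions on $(0,\infty)$ and $\sum_i\varphi_i(1)<\infty$. Then $f=\sum_if_i$ in $X_0+X_1$, where the $K$-functional of $f_i$ is bounded by an absolute constant times $\varphi_i$.

\smallskip
In the next lemma, the use of a two-dimensional array of points is borrowed from the theory of polynomial testing \cite{RS}. The construction of $v$ from local polynomial approximations is in the spirit of \cite{KiK}.

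\begin{lemma}\label{L:K}
For every measurable $f:S\to\R$,
$$c\,K(r,f)\le r\,(Qf)^*(r^p)\le C\,K(r,f)\qquad\text{for $r>0$.}$$
\end{lemma}

\begin{proof}
Let $f=v+w$ and $\lambda>[v]$. Since $Qv\le C[v]$, the inequality $Qf(x,y)>C\lambda$, with $C$ large enough, forces $|w(x+i(y-x))|>\lambda|x-y|^m$ for some $i\in\{0,\dots,m\}$. Moreover,
$$\int_{B(x,R)}|x-y|^{k-d}\,d\mu(y)\le CR^k\qquad\text{for $x\in S$ and $R>0$.}$$
By a change of variables in case (I), and by symmetry in case (II), we deduce that
$$\nu(\{Qf>C\lambda\})\le C\lambda^{-p}\|w\|_p^p .$$
Choosing any $\lambda>[v]+C\|w\|_p/r$ gives the second inequality.

For the first one, it suffices to prove the following claim, and to apply it to $f/\lambda$ with $\lambda>(Qf)^*(r^p)$:
\begin{equation}\label{claim}
\inf_{[v]\le C}\|f-v\|_p^p\le C\,\nu(\{Qf>1\}).
\end{equation}
We may assume that $f$ is a Borel function, and that $\nu(\{Qf>1\})<\infty$. Set
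$$\beta_0(x)=\int_{\{y:\,Qf(x,y)>1\}}|x-y|^{k-d}\,d\mu(y),$$
so that $\int_S\beta_0\,d\mu=\nu(\{Qf>1\})$.

\emph{Case} (II). Here $p=k$. Fix $L\ge2$ with $L^d\ge2c_0^2$. Let $x,y\in S$ and $R>2L|x-y|$. The set $S\cap B(x,R)\setminus B(x,R/L)$ has measure at least $R^d/(2c_0)$, and its points have distances from $x$ and $y$ between $R/(2L)$ and $2R$. If $R^k>C(\beta_0(x)+\beta_0(y))$, with $C$ large enough, it therefore contains a point $z$ such that $Qf(x,z)\le1$ and $Qf(y,z)\le1$. Then $|f(x)-f(y)|\le4R$. Consequently,
$$|f(x)-f(y)|\le C|x-y|+H(x)+H(y),\qquad\text{where } H=C\beta_0^{1/p}.$$
The function $v(x)=\inf_{y\in S}\{f(y)+H(y)+C|x-y|\}$ satisfies $[v]\le C$ and $|f-v|\le H$. This proves \eqref{claim}.

\emph{Case} (I). All balls are now taken in $\R^d$. Let $\beta(x)=\Lambda\beta_0(x)+\varepsilon e^{-|x|}$, where $\varepsilon>0$ is arbitrary and $\Lambda$ is a large constant to be fixed. For $y\in\R^d$, let $\rho(y)$ be the largest $r$ such that $\int_{B(y,r)}\beta\ge r^n$. The function $\rho$ is positive and bounded, and
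\begin{equation}\label{rho}
\int_{B(y,r)}\beta\le r^n\quad\text{for $r\ge\rho(y)$, with equality for $r=\rho(y)$.}
\end{equation}
We first show that, if $r\ge\rho(y)$ and $x,\,x+mh\in B(y,r)$, then
\begin{equation}\label{point}
|\Delta_hf(x)|\le C\Big(r^m+\sum_{i=0}^m\beta(x+ih)^{1/p}\Big).
\end{equation}
Summing $c_ic_jf(x+ih+j\xi+ij\eta)$ over $0\le i,j\le m$ in the two possible orders yields
\begin{equation}\label{array}
\Delta_hf(x)=\sum_{i=0}^mc_i\,\Delta_{\xi+i\eta}f(x+ih)-\sum_{j=1}^mc_j\,\Delta_{h+j\eta}f(x+j\xi)
\end{equation}
for all $\xi,\eta\in\R^d$. Set $R=2r+\sum_{i=0}^m\beta(x+ih)^{1/k}$, which we may assume to be finite. Choose $\xi$ and $\eta$ independently and uniformly at random in a fixed ball of radius $R$ whose center has norm $3R$. Since $|h|\le R$, all the steps $\xi+i\eta$ and $h+j\eta$ in \eqref{array} have length between $R$ and $4(m+1)R$.

Call a difference $\Delta_{h'}f(x')$ bad if $|\Delta_{h'}f(x')|>|h'|^m$. For a given $x'$, the steps of such length that give a bad difference form a set of measure at most $CR^{d-k}\beta_0(x')$. Hence the $i$-th difference in the first sum is bad with probability at most $CR^{-k}\beta_0(x+ih)\le C/\Lambda$. The $j$-th difference in the second sum is bad with probability at most
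$$CR^{-n}\int_{B(x,4mR)}\beta_0\le\frac C{\Lambda R^{n}}\int_{B(y,5mR)}\beta\le\frac C\Lambda ,$$
by \eqref{rho}. Fix $\Lambda$ so large that these $2m+1$ probabilities add up to less than $1$. For some $\xi$ and $\eta$, no difference on the right-hand side of \eqref{array} is then bad. Thus $|\Delta_hf(x)|\le CR^m$, and \eqref{point} follows.

Next, $f$ is locally integrable. Indeed, given $r\ge\rho(y)$, take $\ell$ so large that $\{|f|+\beta>\ell\}$ occupies a sufficiently small portion of $B(y,r)$. For every $x\in B(y,r/2)$ there exists $h$, with $|h|\le r/(2m)$, such that $x+h,\dots,x+mh$ all avoid this set. By \eqref{point}, $|f|-C\beta^{1/p}$ is bounded above in $B(y,r/2)$.

H\"older's inequality and \eqref{rho} give $\int_{B(y,r)}\beta^{1/p}\le Cr^{m+d}$ for $r\ge\rho(y)$. By (B) and \eqref{point}, there exists $P_{y,r}\in\P$ such that
\begin{equation}\label{poly}
\int_{B(y,r)}|f-P_{y,r}|\le Cr^{m+d}\qquad\text{for $r\ge\rho(y)$.}
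\end{equation}
Since $\Delta_h(f-P_{y,r})=\Delta_hf$, averaging over $|h|\le r/(2m)$ and using \eqref{point} and \eqref{poly} shows that
\begin{equation}\label{poly2}
|f(x)-P_{y,r}(x)|\le C\big(r^m+\beta(x)^{1/p}\big)\qquad\text{for $x\in B(y,r/2)$.}
\end{equation}
Moreover, \eqref{poly}, the equivalence of norms on $\P$ and a summation over dyadic radii give
\begin{equation}\label{chain}
|\partial^\alpha(P_{y,r}-P_{y,r'})(y)|\le Cr^{m-|\alpha|}\qquad\text{for $\rho(y)\le r'\le r$ and $|\alpha|<m$.}
\end{equation}

By Vitali's lemma, there are disjoint balls $B(y_i,\rho_i)$, with $\rho_i=\rho(y_i)$, such that the balls $B(y_i,5\rho_i)$ cover $\R^d$. Set $P_i=P_{y_i,10\rho_i}$. Let $i\ne j$ and $\delta=|y_i-y_j|$, so that $\delta\ge\max\{\rho_i,\rho_j\}$. We compare $P_i$ with $P_{y_i,10\delta}$, and $P_j$ with $P_{y_j,10\delta}$, by \eqref{chain}. We compare $P_{y_i,10\delta}$ with $P_{y_j,10\delta}$ on $B(y_i,\delta)$ by \eqref{poly}. This gives
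$$|\partial^\alpha(P_i-P_j)(y_i)|\le C\delta^{m-|\alpha|}\qquad\text{for $|\alpha|<m$.}$$
By (W), there exists $v$, with $[v]\le C$, whose Taylor polynomial at $y_i$ is $P_i$. In view of \eqref{poly2}, one has that $|f-v|\le C(\rho_i^m+\beta^{1/p})$ in $B(y_i,5\rho_i)$. Therefore, by \eqref{rho},
$$\|f-v\|_p^p\le C\sum_i\rho_i^n+C\int_{\R^d}\beta\le C\int_{\R^d}\beta .$$
Claim \eqref{claim} follows on letting $\varepsilon\to0^+$.
\end{proof}

The next two lemmas concern functions on $\rn$ that vanish outside a set of finite measure.

\begin{lemma}\label{L:tr}
Let $w\in W^{m,1}_{\rm loc}(\rn)$ vanish outside a set $O$ of finite measure, and let $\|\nabla^mw\|_{p,1}<\infty$. Then
\begin{equation}\label{fried}
\|\nabla^jw\|_{L^1(\rn)}\le C|O|^{\frac{m-j}n}\|\nabla^mw\|_{L^1(\rn)}<\infty\qquad\text{for $0\le j\le m$.}
\end{equation}
Moreover, $\Tr w$ exists, and $\|\Tr w\|_p\le C\|\nabla^mw\|_{p,1}$.
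\end{lemma}

\begin{proof}
All derivatives of $w$ of order up to $m$ vanish a.e. outside $O$. Inequality \eqref{fried} thus follows from the Poincar\'e inequality on the cubes of a grid whose cubes have measure $2|O|$.

Let $w_\varrho(x)$ be the mean value of $w$ over $B(x,\varrho)$. The derivatives of $w_\varrho$ of order up to $m$ are continuous, bounded and integrable. By cutting off and mollifying, (E) extends to $w_\varrho$ and to $w_\varrho-w_{\varrho'}$. Since $\nabla^mw_\varrho\to\nabla^mw$ in $L^{p,1}$ as $\varrho\to0^+$, the functions $w_\varrho$ converge in $L^p(S,\mu)$, and the limit obeys the stated bound.
\end{proof}

\begin{lemma}\label{L:ext}
Let $v\in L^p(S,\mu)$ and $[v]\le\lambda$, where $\lambda>0$. Then $v$ has an extension $V\in C^{m-1}(\rn)$, with $\|\nabla^mV\|_{L^\infty}\le C\lambda$, that vanishes outside an open set $O$ such that $|O|\le C\lambda^{-p}\|v\|_p^p$.
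\end{lemma}

\begin{proof}
We may assume that $\lambda=1$. Let $R(x)=|v(x)|^{1/m}$, and let $O$ be the union of the open balls $B(x,R(x))\subset\rn$, with $x\in S$. We have that
$$|v(x)|\le\frac C{\mu(B(x,r))}\int_{B(x,r)}|v|\,d\mu+Cr^m\qquad\text{for $x\in S$ and $r>0$.}$$
In case (I), this follows from Taylor's formula and the equivalence of norms on $\P$. In case (II) it is obvious. Take $r$ equal to a small multiple of $R(x)$ and use H\"older's inequality, to obtain that
$$R(x)^n\le C\int_{B(x,R(x))}|v|^p\,d\mu .$$
Hence $R$ is bounded, and Vitali's lemma gives $|O|\le C\|v\|_p^p$.

Let $x\in S$, $z\notin O$ and $\delta>|x-z|$. If $x'\in S\cap B(x,\delta)$, then $|v(x')|\le|x'-z|^m\le(2\delta)^m$. In case (I), Taylor's formula then shows that $|\nabla^jv(x)|\le C\delta^{m-j}$ for $j<m$. Consequently, in both cases,
\begin{equation}\label{jets}
|\nabla^jv(x)|\le C|x-z|^{m-j}\qquad\text{for $0\le j<m$.}
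\end{equation}
For $z\notin O$, set $P_z=0$. For $x\in S$, let $P_x$ be the constant $v(x)$ in case (II), and the Taylor polynomial of degree $m-1$ of $v$ at $x$ in case (I), regarded as independent of the last $k$ variables. By \eqref{jets}, these definitions agree on $S\setminus O$, and the hypothesis of (W) holds, up to a factor $C$, on $E=S\cup(\rn\setminus O)$. The conclusion follows from (W).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Observe that
\begin{equation}\label{Tr}
r\,Tg(r^p)=\int_0^rg(\varrho^p)\,d\varrho\qquad\text{for $r>0$.}
\end{equation}

(i) Set $h(r)=|\nabla^mu|^*(r^p)$. Fix $r>0$ and $\lambda>h(r)$, and let $\phi=(|\nabla^mu|-\lambda)_+$. Then $\|\phi\|_{p,1}\le\int_0^rh$. The set $O=\{M|\nabla^mu|>2\lambda\}$ is contained in $\{M\phi>\lambda\}$, and hence $\lambda|O|^{1/p}\le C\|\phi\|_{p,1}$.

By (L), we can write $u=v+w$, where $\|\nabla^mv\|_{L^\infty}\le C\lambda$ and $w$ vanishes outside $O$. Since $|\nabla^mw|\le\phi+C\lambda\chi_O$, we have that $\|\nabla^mw\|_{p,1}\le C\|\phi\|_{p,1}$. By Lemma \ref{L:tr}, $\Tr u=v|_S+\Tr w$ exists, and $K(r,\Tr u)\le C\int_0^rh+C\lambda r$. On letting $\lambda\to h(r)$, and using that $rh(r)\le\int_0^rh$, we obtain
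\begin{equation}\label{Ktr}
K(r,\Tr u)\le C\int_0^r|\nabla^mu|^*(\varrho^p)\,d\varrho .
\end{equation}
The assertion follows from \eqref{Tr} and Lemma \ref{L:K}.

(ii) For $i\in\mathbb Z$, let $t_i=|\{g>2^i\}|\in[0,\infty]$ and $r_i=t_i^{1/p}$. Then
\begin{equation}\label{layer}
g\le\sum_i2^i\chi_{(0,t_i)}\le2g\qquad\text{a.e. in $(0,\infty)$.}
\end{equation}
By Lemma \ref{L:K}, \eqref{Tr} and \eqref{layer},
$$K(r,f)\le C\sum_i2^i\min\{r,r_i\}<\infty\qquad\text{for $r>0$.}$$
The spaces $L^p(S,\mu)$ and $\{v:[v]<\infty\}$, taken modulo $\P$, form a Banach couple in $L^1_{\rm loc}(S,\mu)/\P$, and its $K$-functional is $K$. By (D), we have that $f=\sum_if_i$ modulo $\P$, where $K(r,f_i)\le C2^i\min\{r,r_i\}$. Owing to \eqref{Kprop}, $[f_i]\le C2^i$. If $r_i<\infty$, we may also assume that $\|f_i\|_p\le C2^ir_i$, after subtracting a polynomial from $f_i$.

Each $f_i$ has an extension $u_i\in C^{m-1}(\rn)$, vanishing outside a set $O_i$, such that
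\begin{equation}\label{ui}
|\nabla^mu_i|\le C2^i\chi_{O_i},\qquad|O_i|\le Ct_i .
\end{equation}
If $t_i<\infty$, this follows from Lemma \ref{L:ext}. If $t_i=\infty$, it follows from (W), with $O_i=\rn$.

Choose $i_0$ such that $t_{i_0}\le1$. Then
$$\sum_{i\ge i_0}2^it_i\le\sum_{i\ge i_0}2^ir_i<\infty .$$
By \eqref{ui} and \eqref{fried}, the series $u^+=\sum_{i\ge i_0}u_i$ converges in $W^{m,1}(\rn)$. Its tails vanish outside a set of finite measure, and their $m$-th order derivatives tend to $0$ in $L^{p,1}$. Hence, by Lemma \ref{L:tr}, $\Tr u^+=\sum_{i\ge i_0}f_i$, with convergence in $L^p(S,\mu)$.

For $i<i_0$, let $\pi_i\in\P$ be the Taylor polynomial of $u_i$ at the origin. The series $u^-=\sum_{i<i_0}(u_i-\pi_i)$ converges in $W^{m,\infty}_{\rm loc}(\rn)$. Thus $\Tr(u^++u^-)$ differs from $f$ by an element of $\P$. On adding this polynomial to $u^++u^-$, we obtain a function $u$ such that $\Tr u=f$ and $|\nabla^mu|\le C\sum_i2^i\chi_{O_i}$. By the subadditivity of $\phi\mapsto\phi^{**}$, \eqref{ui} and \eqref{layer},
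\begin{equation}\label{sum}
|\nabla^mu|^{**}(t)\le C\sum_i2^i\min\Big\{1,\frac{t_i}t\Big\}\le Cg^{**}(t)\qquad\text{for $t>0$.}
\end{equation}

(iii) By Lemma \ref{L:K}, $K(\cdot,f)$ is finite. Let $g$ be its right derivative, which is non-increasing. Since $p=1$ and $K(0^+,f)=0$, we have that $Tg(t)=g^{**}(t)=K(t,f)/t$. This function is equivalent to $(Qf)^*$, so it suffices to apply (ii) with a constant multiple of $g$.
\end{proof}

\section{Proof of Theorem \ref{T:orlicz} and Corollary \ref{C:dom}}

Theorem \ref{T:main} reduces the proof of \eqref{main} to a one-dimensional obstacle problem. We solve it by comparison with the solutions of the Euler equation $a(\omega'(r))\,r^{p-1}=\psi$, where $\psi$ is a constant.

For $\psi>0$ and $r>0$, set
$$w_\psi(r)=b(\psi r^{1-p}),\qquad\omega_\psi(r)=\int_0^rw_\psi=r\,\Theta(\psi r^{1-p}).$$
The function $w_\psi(r)$ is non-increasing in $r$ and non-decreasing in $\psi$. Let $\Sigma$ be the set of those $\psi$ for which $\omega_\psi$ is finite. If $p=1$, then $\Sigma=\{b<\infty\}$, an interval of positive length. If $p>1$, then $\Sigma=(0,\infty)$. This follows from \eqref{cond}, since $\sigma b(\sigma)\le\widetilde A(2\sigma)$ and
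$$\Theta(\sigma)=\frac{\sigma^{\frac1{p-1}}}{p-1}\int_\sigma^\infty b(\tau)\,\tau^{-p'}d\tau .$$

Fubini's theorem gives $A(t)=\int_0^\infty(t-b(\sigma))_+\,d\sigma$. From this formula and \eqref{Phi}, the change of variable $\sigma=\psi r^{1-p}$ yields
\begin{equation}\label{id}
\int_\Sigma\big(t-w_\psi(r)\big)_+\,d\psi=r^{p-1}A(t),\qquad\int_{\{\psi:\,\omega_\psi(r)<t\}}w_\psi(r)\,d\psi=r^{p-1}\Phi(t/r).
\end{equation}
Furthermore,
\begin{equation}\label{id2}
p\int_\Sigma\big(t-\omega_\psi(\infty)\big)_+\,d\psi=\gamma t^p\qquad\text{for $t\in[0,\infty]$,}
\end{equation}
where the integrand is read as $0$ if $\omega_\psi(\infty)=\infty$. Indeed, if $p>1$, then $\omega_\psi(\infty)=\psi^{1/(p-1)}\omega_1(\infty)$. If $p=1$, then $\omega_\psi(\infty)$ equals $0$ for $\psi<a(0^+)$ and $\infty$ for $\psi>a(0^+)$.

Given a non-decreasing function $\varphi:(0,\infty)\to[0,\infty]$, define
$$I(\varphi)=p\int_0^\infty\Phi\Big(\frac{\varphi(r)}r\Big)r^{p-1}\,dr+\gamma\,\varphi(\infty)^p .$$
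By \eqref{id} and \eqref{id2},
\begin{equation}\label{IN}
I(\varphi)=p\int_\Sigma N_\varphi(\psi)\,d\psi,\quad\text{where}\quad N_\varphi(\psi)=\int_{\{\varphi>\omega_\psi\}}w_\psi\,dr+\big(\varphi(\infty)-\omega_\psi(\infty)\big)_+ .
\end{equation}

\begin{lemma}\label{L:1d}
{\rm(a)} Let $h\ge0$ satisfy $\int_0^\infty A(h)\,r^{p-1}dr<\infty$. Then the function $\varphi(r)=\int_0^rh$ is finite, and
$$I(\varphi/4)\le p\int_0^\infty A(h)\,r^{p-1}dr .$$
{\rm(b)} If $I(\varphi)<\infty$, then $\varphi$ is finite. If, in addition, $\varphi$ is concave and $\varphi(0^+)=0$, then there exists a non-increasing function $h\ge0$ such that
$$\varphi(r)\le\int_0^rh\quad\text{for $r>0$,}\qquad p\int_0^\infty A(h)\,r^{p-1}dr\le I(\varphi).$$
\end{lemma}

\begin{proof}
(a) Let $E(\psi)=\int_0^\infty(h-w_\psi)_+\,dr$. By \eqref{id}, $\int_\Sigma E\,d\psi=\int_0^\infty A(h)\,r^{p-1}dr$. Since $\varphi\le\omega_\psi+E(\psi)$, the function $\varphi$ is finite, and $\{\varphi/2>\omega_\psi\}\subset\{\omega_\psi<E(\psi)\}$. Each of the two terms in $N_{\varphi/2}(\psi)$ is therefore at most $E(\psi)$. Hence,
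$$I(\varphi/2)\le2p\int_0^\infty A(h)\,r^{p-1}dr .$$
Apply this inequality to $h/2$, and use that $2A(h/2)\le A(h)$.

(b) For $\psi\in\Sigma$, let $e(\psi)=\sup_{r>0}(\varphi(r)-\omega_\psi(r))_+$. We claim that $e(\psi)\le N_\varphi(\psi)$. Suppose that $\varphi(r_0)>\omega_\psi(r_0)$. As $\varphi$ is non-decreasing, $\varphi>\omega_\psi$ on the interval $\{r>r_0:\omega_\psi(r)<\varphi(r_0)\}$. The integral of $w_\psi$ over this interval is $\min\{\varphi(r_0),\omega_\psi(\infty)\}-\omega_\psi(r_0)$. Adding the second term in $N_\varphi(\psi)$ proves the claim. Thus, by \eqref{IN},
\begin{equation}\label{eI}
p\int_\Sigma e(\psi)\,d\psi\le I(\varphi).
\end{equation}
In particular, $\varphi$ is finite. By \eqref{id} and \eqref{eI}, it remains to find a concave non-decreasing function $G\ge\varphi$, with $G(0^+)=0$, whose derivative $h$ satisfies
\begin{equation}\label{goal}
\int_0^\infty(h-w_\psi)_+\,dr\le e(\psi)\qquad\text{for $\psi\in\Sigma$.}
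\end{equation}

If $p=1$, then $w_\psi$ is constant. By the concavity of $\varphi$, the choice $G=\varphi$ gives equality in \eqref{goal}.

If $p>1$, let
$$G(r)=\inf_{\psi>0}\big\{e(\psi)+\omega_\psi(r)\big\}.$$
This function is concave and non-decreasing, and $G\ge\varphi$. Also, $G(0^+)=\inf e=0$, by \eqref{eI}. Fix $\psi>0$. The function $\omega_{\psi'}-\omega_\psi$ is non-increasing if $\psi'\le\psi$, and non-decreasing if $\psi'\ge\psi$. On splitting the infimum accordingly, we see that $G-\omega_\psi$ is the minimum of a non-increasing function and a non-decreasing function. It is hence non-decreasing on $(0,r_0)$ and non-increasing on $(r_0,\infty)$, for some $r_0\in[0,\infty]$. Since it vanishes at $0$ and does not exceed $e(\psi)$, its positive variation is at most $e(\psi)$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orlicz}]
The functions $Qf$ and $(Qf)^*$ are equimeasurable, and hence
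$$\int_{S\times S}\Phi(Qf)\,d\nu=p\int_0^\infty\Phi\big((Qf)^*(r^p)\big)\,r^{p-1}dr .$$
Since $\Phi$ is non-decreasing, Lemma \ref{L:K} and \eqref{Kprop} imply that
\begin{equation}\label{JI}
\J(f/C)\le I\big(K(\cdot,f)\big)\le\J(Cf).
\end{equation}

Let $\int_{\rn}A(|\nabla^mu|)\,dz<\infty$, and set $h(r)=|\nabla^mu|^*(r^p)$. Then
$$\int_{\rn}A(|\nabla^mu|)\,dz=p\int_0^\infty A(h)\,r^{p-1}dr .$$
By Lemma \ref{L:1d}(a), $\int_0^rh$ is finite, so $\Tr u$ exists by Theorem \ref{T:main}(i). By scaling, the same is true whenever $|\nabla^mu|\in L^A(\rn)$. The first inequality in \eqref{main} follows from \eqref{Ktr}, Lemma \ref{L:1d}(a) and \eqref{JI}.

Conversely, let $C_1$ be a constant to be chosen, and assume that $\varphi=K(\cdot,C_1f)$ satisfies $I(\varphi)<\infty$. Let $h$ be the function given by Lemma \ref{L:1d}(b), and set $g(t)=h(t^{1/p})$. By Lemma \ref{L:K} and \eqref{Tr}, $(Qf)^*\le(C/C_1)\,Tg$. If $C_1$ is large enough, Theorem \ref{T:main}(ii) provides $u$ with $\Tr u=f$ and $|\nabla^mu|^{**}\le g^{**}$. By the Hardy-Littlewood-P\'olya inequality for convex functions,
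$$\int_{\rn}A(|\nabla^mu|)\,dz\le\int_0^\infty A(g)\,dt=p\int_0^\infty A(h)\,r^{p-1}dr\le I(\varphi).$$
Together with \eqref{JI}, this gives the second inequality in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dom}]
Here the constants may depend on $\Omega$. Let $\Pi$ be a hyperplane at distance $1$ from $\Omega$. The set $S=\partial\Omega\cup\Pi$ satisfies (II), with $d=n-1$ and $p=1$. Let $f_0=f$ on $\partial\Omega$ and $f_0=0$ on $\Pi$.

By reflection in Lipschitz charts, every function in $W^{1,A}(\Omega)$ extends to a function in $W^{1,A}(\rn)$ that vanishes near $\Pi$. Conversely, by the Poincar\'e inequality, every $u\in W^{1,1}_{\rm loc}(\rn)$ with $|\nabla u|\in L^A(\rn)$ restricts to a function in $W^{1,A}(\Omega)$. On $\partial\Omega$, the function $\Tr u$ is the usual boundary trace of this restriction, by the density of smooth functions in $W^{1,1}$. Hence, by Theorem \ref{T:orlicz}, $f$ is a boundary trace if and only if $\J(f_0/\lambda)<\infty$ for some $\lambda>0$.

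Since $\Theta=b$, Fubini's theorem gives
\begin{equation}\label{far}
\int_1^\infty\Phi(t/r)\,dr+\gamma t=\int_{\{b>0\}}\big(t-b(\sigma)\big)_+\,d\sigma+\gamma t=A(t).
\end{equation}
Using polar coordinates in $\Pi$, we deduce from \eqref{far} that
$$c\,A(ct)\le\int_\Pi\Phi\Big(\frac t{|x-y|}\Big)\frac{d\mathcal H^{n-1}(y)}{|x-y|^{n-2}}+\gamma t\le C\,A(Ct)$$
for $x\in\partial\Omega$ and $t\ge0$. Also, $\inf_{P\in\P}\|f_0-P\|_1=\|f\|_{L^1(\partial\Omega)}$. Therefore $\J(f_0/\lambda)$ is finite for some $\lambda$ if and only if \eqref{dom} holds for some $\lambda$.
\end{proof}

Equation \eqref{far} shows how $\Phi$ is related to the limit found in \cite{ACPS1}. There, the long-range part of the double integral turns $A$ into $\overline A$. Here, $\Phi$ is the integrand whose long-range part, together with the term $\gamma t$, returns $A$.

\section{Proof of Theorem \ref{T:no}}

The function $u$ is obtained by piling up cut-off functions around a portion of $S$.

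\begin{proof}[Proof of Theorem \ref{T:no}]
By assumption, there exists a non-increasing function $g\in\overline X$ such that $\int_0^1g(r^p)\,dr=\infty$. It is unbounded, and integrable near $0$. Let $t_i=|\{g>2^i\}|$, and choose $i_0$ with $t_{i_0}\le1$. By \eqref{layer},
$$\sum_{i\ge i_0}2^it_i<\infty,\qquad\sum_{i\ge i_0}2^it_i^{1/p}=\infty .$$
Let $S_0$ be the intersection of $S$ with a unit ball centered on $S$, and let $\delta_i=t_i^{1/k}$. By mollification, we find functions $\theta_i\in C_c^\infty(\rn)$ such that $0\le\theta_i\le1$, $\theta_i=1$ in the $\delta_i$-neighborhood of $S_0$, $\theta_i=0$ outside its $3\delta_i$-neighborhood $O_i$, and $|\nabla^j\theta_i|\le C\delta_i^{-j}$ for $j\le m$. Since $S_0$ is covered by at most $C\delta_i^{-d}$ balls of radius $\delta_i$, we have that $|O_i|\le C\delta_i^k=Ct_i$.

The series
$$u=\sum_{i\ge i_0}2^i\delta_i^m\theta_i$$
thus converges in $W^{m,1}(\rn)$, and $|\nabla^mu|\le C\sum_{i\ge i_0}2^i\chi_{O_i}$. As in \eqref{sum}, $|\nabla^mu|^{**}\le Cg^{**}$, whence $|\nabla^mu|\in X$. On the other hand, $\delta_i^m=t_i^{1/p}$, and so $u$ tends to $\infty$ at every point of $S_0$.

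Finally, assume that \eqref{cond} fails. Then $\int_0^1\widetilde A(\lambda t^{-1/p'})\,dt=\infty$ for every $\lambda>0$. The function $t^{-1/p'}\chi_{(0,1)}(t)$ therefore does not belong to the associate space of $L^A(0,\infty)$. Hence there exists $g\in L^A(0,\infty)$ such that $\int_0^1g^*(t)\,t^{-1/p'}dt=\infty$, which means that $L^A$ is not contained in $L^{p,1}+L^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS1} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{On the limit as $s\to0^+$ of fractional Orlicz-Sobolev spaces}, J. Fourier Anal. Appl. \textbf{26} (2020); arXiv:2002.05449.

\bibitem{ACPS2} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{Fractional Orlicz-Sobolev embeddings}, J. Math. Pures Appl. \textbf{149} (2021), 216--253.

\bibitem{BS} C. Bennett and R. Sharpley, \textit{Interpolation of operators}, Academic Press, 1988.

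\bibitem{BIN} O. V. Besov, V. P. Il'in and S. M. Nikol'skii, \textit{Integral representations of functions and imbedding theorems}, Winston, 1978--1979.

\bibitem{BH} B. Bojarski and P. Haj\l asz, \textit{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. \textbf{106} (1993), 77--92.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, \textit{Sobolev spaces revisited}, Rend. Lincei Mat. Appl. \textbf{33} (2022), 413--437.

\bibitem{Br} Yu. A. Brudnyi, \textit{A multidimensional analog of a theorem of Whitney}, Math. USSR-Sb. \textbf{11} (1970), 157--170.

\bibitem{BK} Yu. A. Brudnyi and N. Ya. Krugljak, \textit{Interpolation functors and interpolation spaces I}, North-Holland, 1991.

\bibitem{BG} V. I. Burenkov and M. L. Gol'dman, \textit{On the extension of functions of $L_p$}, Trudy Mat. Inst. Steklov. \textbf{150} (1979), 31--51.

\bibitem{Ch} A. Y. Chikalov, \textit{Traces of weighted Besov spaces to Ahlfors-David regular sets: the limiting case}, arXiv:2606.29298.

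\bibitem{Ci} A. Cianchi, \textit{Orlicz-Sobolev boundary trace embeddings}, Math. Z. \textbf{266} (2010), 431--449.

\bibitem{CPS} A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{Sobolev embeddings, rearrangement-invariant spaces and Frostman measures}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 105--144.

\bibitem{DSSVY} \'O. Dom\'inguez, A. Seeger, B. Street, J. Van Schaftingen and P.-L. Yung, \textit{Spaces of Besov-Sobolev type and a problem on nonlinear approximation}, J. Funct. Anal. \textbf{284} (2023); arXiv:2112.05539.

\bibitem{FBS} J. Fern\'andez Bonder and A. Salort, \textit{Fractional order Orlicz-Sobolev spaces revisited}, arXiv:2611.28950.

\bibitem{Ga} E. Gagliardo, \textit{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem{Gl} G. Glaeser, \textit{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.

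\bibitem{GY} Q. Gu and P.-L. Yung, \textit{A new formula for the $L^p$ norm}, J. Funct. Anal. \textbf{281} (2021); arXiv:2102.09657.

\bibitem{HWWX} M. Huang, X. Wang, Z. Wang and Z. Xu, \textit{Borderline case of traces and extensions for weighted Sobolev spaces}, arXiv:2109.13505.

\bibitem{JW} A. Jonsson and H. Wallin, \textit{Function spaces on subsets of $\rn$}, Math. Reports \textbf{2}, Harwood, 1984.

\bibitem{KaK} A. Ka\l amajska and M. Krbec, \textit{Traces of Orlicz-Sobolev functions under general growth restrictions}, Math. Nachr. \textbf{286} (2013), 730--742.

\bibitem{KiK} S. Kislyakov and N. Kruglyak, \textit{Extremal problems in interpolation theory, Whitney-Besicovitch coverings, and singular integrals}, Birkh\"auser, 2013.

\bibitem{KoK} M. V. Korobkov and J. Kristensen, \textit{The trace theorem, the Luzin $N$- and Morse-Sard properties for the sharp case of Sobolev-Lorentz mappings}, J. Geom. Anal. \textbf{28} (2018), 2834--2856.

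\bibitem{La} M.-Th. Lacroix, \textit{Espaces de traces des espaces de Sobolev-Orlicz}, J. Math. Pures Appl. \textbf{53} (1974), 439--458.

\bibitem{Ma} V. Maz'ya, \textit{Sobolev spaces with applications to elliptic partial differential equations}, Springer, 2011.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \textit{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{Pa} G. Palmieri, \textit{An approach to the theory of some trace spaces related to the Orlicz-Sobolev spaces}, Boll. Un. Mat. Ital. B \textbf{16} (1979), 100--119.

\bibitem{Pe} J. Peetre, \textit{A counterexample connected with Gagliardo's trace theorem}, Comment. Math. Special Issue \textbf{2} (1979), 277--282.

\bibitem{RS} R. Rubinfeld and M. Sudan, \textit{Robust characterizations of polynomials with applications to program testing}, SIAM J. Comput. \textbf{25} (1996), 252--271.

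\bibitem{Ty} A. Tyulenev, \textit{Descriptions of traces of weighted Sobolev spaces to Ahlfors-David regular sets in the case $p=1$}, arXiv:2606.11924.

\bibitem{Wa} Z. Wang, \textit{Characterization of trace spaces on regular trees via dyadic norms}, arXiv:2004.03432.

\bibitem{Wh} H. Whitney, \textit{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
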